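\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\Hyp}{\mathscr H}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diam}{Diam}

\begin{document}

\title[Quasi-decay from recurrence]{Quasi-decay from recurrence: a short proof for measures from conformal dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

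\begin{abstract}
Das, Fishman, Simmons, and Urba\'nski showed that three classes of measures are quasi-decaying, and hence strongly extremal, under a nonplanarity assumption: equilibrium states of infinite conformal iterated function systems with overlaps, Patterson--Sullivan measures of geometrically finite groups, and equilibrium states of rational functions. We give a short common proof of these results in their full generality. It rests on an elementary covering lemma which uses only a positive proportion of the scales around a typical point. Birkhoff's ergodic theorem supplies those scales. In particular, the proof needs no estimates inside cusps and no inducing scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question in metric Diophantine approximation asks for which measures a typical point is no better approximable by rationals than a Lebesgue-typical point. A vector $x\in\R^d$ is \emph{very well approximable} if for some $\eta>0$ the inequality
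\[
\|x-p/q\|\le q^{-(1+1/d+\eta)}
\]
has infinitely many solutions $(p,q)\in\Z^d\times\N$. A measure is \emph{extremal} if these vectors form a nullset, and \emph{strongly extremal} if the same is true for the inequality $\prod_i|x_i-p_i/q|\le q^{-(d+1+\eta)}$.

D.~Y.~Kleinbock and G.~A.~Margulis \cite{KM} established strong extremality for the volume measures of nondegenerate manifolds, and Kleinbock, E.~Lindenstrauss, and B.~Weiss \cite{KLW} did so for all ``friendly'' measures. T.~Das, L.~Fishman, D.~Simmons, and M.~Urba\'nski (abbreviated ``DFSU'' below) then introduced the more flexible condition of quasi-decay. They showed in \cite[Corollary 1.8]{DFSU1} that it implies strong extremality, and they verified it in \cite{DFSU2} for three kinds of conformal dynamical systems. The purpose of this paper is to give a simpler proof of the latter results.

\begin{convention}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The constant may depend on the dynamical system and its measure. Further dependence is shown by subscripts.
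\end{convention}

\begin{convention}
Balls $B(x,r)$ are closed, and each comes with a specified center and radius. The \emph{open} unit ball of $\R^d$ is denoted by $O$.
\end{convention}

\begin{convention}
We write $\Hyp$ for the set of affine hyperplanes of $\R^d$, and $\NN(\LL,r)=\{x:\dist(x,\LL)\le r\}$. A \emph{generalized sphere} is a round sphere, or an affine subspace together with $\infty$, of dimension less than $d$ in $\widehat\R^d=\R^d\cup\{\infty\}$.
\end{convention}

\subsection{The quasi-decay condition}

\begin{definition}[\cite{DFSU1}]
\label{definitionQD}
Let $\nu$ be a locally finite Borel measure on $\R^d$ and let $E\subset\R^d$ be a Borel set. Then $\nu$ is \emph{quasi-decaying at $x$ relative to $E$} if to every $\gamma>0$ there correspond $C,\alpha>0$ such that
\[
\nu\big(\NN(\LL,\beta\rho)\cap B(x,\rho)\cap E\big)\le C\beta^\alpha\nu\big(B(x,\rho)\big)
\]
whenever $0<\rho\le1$, $0<\beta\le\rho^\gamma$, and $\LL\in\Hyp$. The measure $\nu$ is \emph{quasi-decaying} if $\R^d$ is covered, up to a nullset, by countably many sets $E$ such that this holds at $\nu$-a.e.\ $x\in E$.
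\end{definition}

\subsection{Main results}
The next three theorems are the main results of DFSU \cite[\S1.5]{DFSU2}. The terms they use are recalled in the sections where they are proven.

\begin{theorem}[Proven in Section \ref{sectiongibbs}]
\label{theoremgibbs}
Let $(u_a)_{a\in A}$ be an irreducible conformal iterated function system (CIFS) on $\R^d$ with coding map $\pi$. Let $\mu_\phi$ be the equilibrium state of a summable locally H\"older continuous potential $\phi:A^\N\to\R$. If the Lyapunov exponent
\begin{equation}
\label{lyapunov}
\int\log\big(1/|u_{\omega_1}'(\pi(\sigma\omega))|\big)\,d\mu_\phi(\omega)
\end{equation}
is finite, then $\pi_*[\mu_\phi]$ is quasi-decaying.
\end{theorem}

Here the alphabet may be infinite, and no separation condition is imposed.

\begin{theorem}[Proven in Section \ref{sectionPS}]
\label{theoremPS}
If a geometrically finite group of M\"obius transformations of $\R^d$ preserves no generalized sphere, then its Patterson--Sullivan measure is quasi-decaying.
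\end{theorem}

\begin{theorem}[Proven in Section \ref{sectionrational}]
\label{theoremrational}
Let $T$ be a rational function whose Julia set lies in no generalized sphere. Then the equilibrium state of every H\"older continuous hyperbolic potential is quasi-decaying.
\end{theorem}

All three will follow from one criterion, Theorem \ref{theoremgeneral}. Informally, a ball is \emph{spread} if a definite part of its mass stays away from any given hyperplane. The criterion says that quasi-decay holds once spread balls occur with positive frequency as one zooms in on a typical point. It asks nothing of the remaining scales. In a conformal dynamical system, a small ball is spread whenever the dynamics enlarges it to unit size with bounded distortion, and the ergodic theorem shows that this happens with positive frequency.

\subsection{Comparison with earlier work}
For finite CIFSes and for convex-cocompact groups every scale can be used. These cases were treated by Urba\'nski \cite{Urbanski}, under a separation condition, and by B.~O.~Stratmann and Urba\'nski \cite{SU}.

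In the presence of cusps, DFSU derive Theorem \ref{theoremPS} from the logarithm law and a ``global decay'' estimate for neighborhoods of spheres \cite[Lemma 3.8]{DFSU2}. That estimate is reached through a chain of reductions. They use the doubling property, the structure of parabolic subgroups, a comparison with a smooth measure in each cusp, and finally a computation for that smooth measure. O.~Khalil \cite{Khalil} later proved a decay estimate of this kind in another way. He uses returns to a compact set to obtain non-concentration at most scales, as we do at a positive proportion of scales, but he then needs a Margulis function and a flattening theorem from additive combinatorics. Our proof bypasses global decay. Its only substantial input is Sullivan's theorem that the geodesic flow preserves a finite ergodic measure.

Theorem \ref{theoremrational} is obtained in \cite{DFSU2} from Theorem \ref{theoremgibbs} by means of the ``fine inducing'' construction of \cite{SUZ}. We replace this construction by the standard inverse branches of Pesin theory. Both proofs use the rigidity theorem of \cite{BE,EvS}.

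The closest antecedent of our criterion is the theorem on coding maps in \cite[\S4.1]{DFSU2}, from which DFSU deduce Theorem \ref{theoremgibbs}. We borrow from it the positive frequency hypothesis, the use of Egoroff's theorem, and a Radon--Nikodym argument. The normal families argument of Section \ref{sectiongibbs} is a shortened form of the one in \cite[\S4.3]{DFSU2}, and estimate \eqref{almostdoubling} is a version of \cite[Lemma 3.2]{DFSU1}. All of these steps are proven below. The idea of removing a hole at each of many scales is also classical in the theory of mean porous sets; see \cite{KR,JJKRRS}.

What shortens the proof is Lemma \ref{lemmacovering}. It thickens a set by an amount which varies from point to point, so that each point skips its own bad scales. It requires neither a doubling measure nor a symbolic coding, and it takes the place of both the cusp analysis and the stopping-time and martingale arguments of \cite{DFSU2}. Since the method concerns typical points, it does not recover the uniform estimates of \cite{DFSU2}, namely global decay and the separate theorem in \cite[\S1.3]{DFSU2} on the friendliness of Patterson--Sullivan measures.

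\bigskip
{\bf Outline of the paper.} Section \ref{sectiongeneral} contains the criterion and a compactness lemma for checking it. Sections \ref{sectionPS}, \ref{sectiongibbs}, and \ref{sectionrational} apply it to Kleinian groups, CIFSes, and rational functions. They can be read in any order.

\section{A general theorem}
\label{sectiongeneral}

In this section $(X,\mu)$ is a probability space carrying a separable pseudometric whose balls are measurable, and $\pi:X\to\R^d$ is a measurable $1$-Lipschitz map. The case to keep in mind is $X=\R^d$ with $\pi$ the identity.

\begin{definition}
A ball $B(y,r)\subset X$ is \emph{$\epsilon$-spread} if
\[
\mu\big(\{z\in B(y,r):\dist(\pi(z),\LL)>\epsilon r\}\big)\ge\epsilon\,\mu\big(B(y,3r)\big)\quad\text{for all }\LL\in\Hyp.
\]
\end{definition}

\begin{theorem}
\label{theoremgeneral}
Let $0<\epsilon<1$ and $0<\chi<\infty$. Suppose that there are measurable functions $r_1,r_2,\ldots:X\to(0,\infty)$ such that for $\mu$-a.e.\ $y$,
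\begin{itemize}
\item[(a)] $r_{k+1}(y)\le r_k(y)/2$ for all $k$;
\item[(b)] $\frac1k\log(1/r_k(y))\to\chi$;
\item[(c)] $B(y,r_k(y))$ is $\epsilon$-spread for all $k$.
\end{itemize}
Then $\nu=\pi_*[\mu]$ is quasi-decaying.
\end{theorem}

\subsection{The covering lemma}
The idea is the following. Given a set $F$ lying very close to a hyperplane, let $U_k$ be the union of the $k$th spread balls of its points. These balls may have very different sizes. However, a ball that is maximal among them contains a definite amount of mass outside $U_{k+1}$. So the measures of the sets $U_k$ decrease geometrically.

\begin{lemma}
\label{lemmacovering}
Fix $0<\epsilon<1$, $\LL\in\Hyp$, integers $m\le n$, and measurable sets $F,U\subset X$. Suppose that each $y\in F$ is the center of $\epsilon$-spread balls $B_k(y)=B(y,r_k(y))$, $m\le k\le n$, such that
\[
B_m(y)\subset U,\qquad r_{k+1}(y)\le\tfrac\epsilon5\,r_k(y)\quad(m\le k<n),\qquad\dist(\pi(y),\LL)\le r_n(y).
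\]
Then $\mu(F)\le(1-\epsilon)^{n-m}\mu(U)$.
\end{lemma}

\begin{proof}
By separability, countably many of the balls $B_n(y)$ cover $F$. So it is enough to fix a finite set $F_0\subset F$, put $U_k=\bigcup_{y\in F_0}B_k(y)$, and show that
\begin{equation}
\label{onestep}
\mu(U_{k+1})\le(1-\epsilon)\mu(U_k)\qquad(m\le k<n).
\end{equation}

Call a ball of the family $(B_k(y))_{y\in F_0}$ \emph{maximal} if it lies in no ball of the family with strictly larger radius. The maximal balls cover $U_k$. Go through them in order of decreasing radius, and keep each one that is disjoint from those already kept. This gives disjoint maximal balls $B(y_i,\rho_i)$ such that the balls $B(y_i,3\rho_i)$ cover $U_k$. Let
\[
H_i=\{z\in B(y_i,\rho_i):\dist(\pi(z),\LL)>\epsilon\rho_i\}.
\]

We claim that $H_i$ is disjoint from $U_{k+1}$. If $z\in H_i\cap B_{k+1}(y)$ with $y\in F_0$, then
\[
\epsilon\rho_i<\dist(\pi(z),\LL)\le r_{k+1}(y)+r_n(y)\le\tfrac{2\epsilon}5\,r_k(y),
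\]
so $\rho_i<\frac25r_k(y)$. Every point of $B(y_i,\rho_i)$ is within $2\rho_i$ of $z$, hence within $2\rho_i+r_{k+1}(y)<r_k(y)$ of $y$. Thus $B(y_i,\rho_i)\subset B_k(y)$, contrary to maximality.

Since $U_{k+1}\subset U_k$ and the balls are $\epsilon$-spread, it follows that
\[
\mu(U_k)-\mu(U_{k+1})\ge\sum_i\mu(H_i)\ge\epsilon\sum_i\mu\big(B(y_i,3\rho_i)\big)\ge\epsilon\,\mu(U_k).
\]
This is \eqref{onestep}.
\end{proof}

\subsection{From the covering lemma to quasi-decay}

\begin{proof}[Proof of Theorem \ref{theoremgeneral}]
After replacing $r_k$ by $r_{pk}$ and $\chi$ by $p\chi$ for a fixed large $p$, we may assume that $r_{k+1}\le\frac\epsilon5r_k$. By Egoroff's theorem there is a set $E\subset X$, of measure as close to $1$ as we like, on which the hypotheses hold and the convergence in (b) is uniform. Define $\alpha>0$ by $1-\epsilon=e^{-4\alpha\chi}$.

Fix $\gamma>0$, $x\in\R^d$, $0<\rho\le1$, $0<\beta\le\rho^\gamma$, and $\LL\in\Hyp$, and let $S=\NN(\LL,\beta\rho)\cap B(x,\rho)$. We first show that
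\begin{equation}
\label{mainestimate}
\mu\big(E\cap\pi^{-1}(S)\big)\lesssim_{E,\gamma}\beta^{2\alpha}\,\nu\big(B(x,2\rho)\big).
\end{equation}
Write $\rho=e^{-t}$ and $\beta=e^{-b}$, so that $0\le t\le b/\gamma$. We may assume that $b$ is large in terms of $E$ and $\gamma$, as \eqref{mainestimate} is trivial for bounded $b$. Put
\[
m=\left\lceil\frac{t+b/4}\chi\right\rceil,\qquad n=\left\lfloor\frac{t+3b/4}\chi\right\rfloor.
\]
Then $n-m\ge b/(2\chi)-2\ge0$ and $m,n\asymp_\gamma b$. By uniform convergence, $|\log(1/r_k)-\chi k|\le b/4$ on $E$ for $k=m$ and $k=n$. Hence $r_m\le\rho$ and $r_n\ge\beta\rho$ on $E$. Now Lemma \ref{lemmacovering} applies with $F=E\cap\pi^{-1}(S)$ and $U=\pi^{-1}(B(x,2\rho))$, and it gives \eqref{mainestimate}.

Next we replace $2\rho$ by $\rho$. Any ball of radius $4r$ in $\R^d$ splits into a bounded number of Borel sets $Q$ of diameter at most $r$, and $\nu(B(x,r))\ge\nu(Q)$ for $x\in Q$. So by Fubini's theorem,
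\[
\int\frac{\nu(B(x,4r))}{\nu(B(x,r))}\,d\nu(x)=\int\!\!\int_{B(x',4r)}\frac{d\nu(x)}{\nu(B(x,r))}\,d\nu(x')\lesssim1.
\]
Take $r=2^{-j}$, divide by $j^2$, and sum over $j\ge1$. We find that for $\nu$-a.e.\ $x$, the integrand on the left is $\lesssim_xj^2$. For such $x$, choosing $j$ with $2^{-j}<\rho\le2^{1-j}$ gives
\begin{equation}
\label{almostdoubling}
\frac{\nu(B(x,2\rho))}{\nu(B(x,\rho))}\lesssim_x(1+t)^2\lesssim_\gamma\beta^{-\alpha}.
\end{equation}

Finally we transfer $E$ to $\R^d$. Let $f\le1$ be the density of $\pi_*[\mu|_E]$ with respect to $\nu$, and let $E'=\{f\ge1/2\}$. By \eqref{mainestimate} and \eqref{almostdoubling}, for $\nu$-a.e.\ $x$ we have
\[
\nu(S\cap E')\le2\mu\big(E\cap\pi^{-1}(S)\big)\lesssim_{E,\gamma,x}\beta^\alpha\,\nu\big(B(x,\rho)\big).
\]
Moreover $\nu(\R^d\setminus E')\le2\int(1-f)\,d\nu=2\mu(X\setminus E)$, which can be made arbitrarily small. So $\nu$ is quasi-decaying.
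\end{proof}

\subsection{Recognizing spread balls}
In each application we will check (c) by comparing the rescaled measure on a ball with the image of one fixed measure under a map from a precompact family.

\begin{lemma}
\label{lemmacompact}
Let $(W,\lambda)$ be a finite measure space and let $\VV$ be a family of measurable maps $W\to\widehat\R^d$. Assume that every sequence in $\VV$ has a subsequence converging pointwise to a map $v$ such that
\begin{equation}
\label{nonplanar}
\lambda\big(v^{-1}(O\setminus\LL)\big)>0\quad\text{for all }\LL\in\Hyp.
\end{equation}
Then for every $c>0$ there is $0<\epsilon<1$ with the following property. A ball $B(y,r)\subset X$ is $\epsilon$-spread provided that for some $v\in\VV$ and all open $S\subset O$,
\begin{equation}
\label{copy}
\mu\big(B(y,r)\cap\pi^{-1}(\pi(y)+rS)\big)\ge c\,\lambda\big(v^{-1}(S)\big)\,\mu\big(B(y,3r)\big).
\end{equation}
\end{lemma}

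\begin{proof}
It suffices to find $0<\kappa<1$ such that $\lambda(v^{-1}(O\setminus\NN(\LL,\kappa)))\ge\kappa$ for all $v\in\VV$ and $\LL\in\Hyp$, for then $\epsilon=\min(\kappa,c\kappa)$ works. If there is no such $\kappa$, there are $v_j\in\VV$ and $\LL_j\in\Hyp$ for which the measures of the sets $W_j=v_j^{-1}(O\setminus\NN(\LL_j,1/j))$ tend to zero. Along a subsequence, $v_j\to v$ as in the hypothesis, and $\LL_j$ either converges to a hyperplane $\LL$ or leaves every compact set. In the second case let $\LL$ be arbitrary. Each point of $v^{-1}(O\setminus\LL)$ lies in $W_j$ for all large $j$ in the subsequence. So Fatou's lemma contradicts \eqref{nonplanar}.
\end{proof}

\section{Patterson--Sullivan measures}
\label{sectionPS}

\subsection{Definitions and known results}
M\"obius transformations of $\widehat\R^d$ act as isometries on the hyperbolic space $\HH=\R^d\times(0,\infty)$, in which we fix the point $o=(0,1)$. The spherical derivative of a conformal map $g$ is
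\[
|g'(z)|_\sph=|g'(z)|\,\frac{1+\|z\|^2}{1+\|g(z)\|^2}\cdot
\]
Let $G$ be as in Theorem \ref{theoremPS}, with limit set $\Lambda\ne\emptyset$ and Poincar\'e exponent $\delta$. Since $G$ preserves no generalized sphere, it is nonelementary. Thus $\Lambda$ is perfect, and the repelling fixed points of loxodromic elements of $G$ are dense in it.

The \emph{Patterson--Sullivan measure} $\mu$ is the probability measure with support $\Lambda$ which satisfies
\begin{equation}
\label{conformal}
\mu(g(Z))=\int_Z|g'|_\sph^\delta\,d\mu\qquad(g\in G,\ Z\subset\widehat\R^d\text{ Borel}).
\end{equation}
(Using Euclidean derivatives instead multiplies $\mu$ by $(1+\|z\|^2)^\delta$. This factor is locally bounded above and below, so it does not affect Definition \ref{definitionQD}.) Describe a unit tangent vector of $\HH$ by the endpoints $\xi^\pm$ of its geodesic and a time parameter $t$. Then
\[
\dist_\sph(\xi^-,\xi^+)^{-2\delta}\,d\mu(\xi^-)\,d\mu(\xi^+)\,dt,
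\]
where $\dist_\sph$ is the chordal metric, descends to a measure on the unit tangent bundle of $\HH/G$ which is invariant under the geodesic flow. This is the \emph{Bowen--Margulis--Sullivan measure}. Geometric finiteness enters our proof only through the following classical result.

\begin{theorem}[\cite{Sullivan}; see also \cite{Nicholls,Roblin}]
\label{theoremsullivan}
For a nonelementary geometrically finite group, $\mu$ has no atoms, and the Bowen--Margulis--Sullivan measure is finite and ergodic.
\end{theorem}

We also record a standard consequence of the hypothesis on $G$.

\begin{lemma}
\label{lemmalocal}
No generalized sphere contains a nonempty relatively open subset of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that such a subset $\Lambda_0$ lies in a generalized sphere. Choose a loxodromic $g\in G$ with repelling fixed point in $\Lambda_0$, and let $\xi$ be its attracting fixed point. Any finite subset of $\Lambda\setminus\{\xi\}$ is moved into $\Lambda_0$ by a power of $g^{-1}$, so it too lies in a generalized sphere. Under stereographic projection, generalized spheres are the sections of the unit sphere of $\R^{d+1}$ by proper affine subspaces. The affine span of a set is spanned by finitely many of its points. Hence $\Lambda\setminus\{\xi\}$ lies in a generalized sphere, and so does its closure $\Lambda$. The smallest generalized sphere containing $\Lambda$ is then $G$-invariant, a contradiction.
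\end{proof}

\subsection{Proof of Theorem \ref{theoremPS}}
We apply Theorem \ref{theoremgeneral} with $X=\R^d$ and $\pi$ the identity. Consider the $G$-invariant Lipschitz function
\[
\psi(q)=\max\big(0,\,1-\dist_\hyp(q,G(o))/R\big)\qquad(q\in\HH).
\]
Fix $R$ so large that its mean $\bar\psi$ with respect to the Bowen--Margulis--Sullivan measure is positive. By Theorem \ref{theoremsullivan} and the ergodic theorem, $\mu$-a.e.\ $x\in\Lambda\cap\R^d$ is the forward endpoint of a geodesic along which the time averages of $\psi$ tend to $\bar\psi$. After a shift of time, this geodesic is asymptotic to the vertical ray $t\mapsto(x,e^{-t})$. Therefore
\[
I(t):=\int_0^t\psi(x,e^{-\tau})\,d\tau\quad\text{satisfies}\quad I(t)/t\to\bar\psi.
\]
Let $t_k$ be the first time at which $I(t)=k$, and put $r_k(x)=e^{-t_k}$. Then $t_{k+1}\ge t_k+1$ and $t_k/k\to1/\bar\psi$, which gives (a) and (b).

To check (c), let $\VV$ be the compact set of M\"obius transformations $v$ such that $\dist_\hyp(o,v(o))\le R$ and $v^{-1}(0)\in\Lambda$, and take $(W,\lambda)=(\widehat\R^d,\mu)$. For $v\in\VV$ the open set $v^{-1}(O)$ meets $\Lambda$, so \eqref{nonplanar} holds by Lemma \ref{lemmalocal}.

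Fix $k$, and let $r=r_k(x)\le1$ and $s(z)=x+rz$. By the choice of $t_k$, the point $s(o)=(x,r)$ lies in the support of $\psi$. So it is within distance $R$ of $g(o)$ for some $g\in G$, and then $v=s^{-1}\circ g$ belongs to $\VV$. We have $|v'|_\sph\asymp1$ everywhere by compactness, and $|s'|_\sph\asymp r/(1+\|x\|^2)$ on $B(0,3)$. Applying \eqref{conformal} to $g=s\circ v$, we get
\[
\mu(x+rS)=\mu\big(g(v^{-1}(S))\big)\asymp\left(\frac r{1+\|x\|^2}\right)^\delta\mu\big(v^{-1}(S)\big)
\]
for all Borel $S\subset B(0,3)$. Comparing $S\subset O$ with $S=B(0,3)$ yields \eqref{copy}, with a constant independent of $x$ and $k$. So (c) follows from Lemma \ref{lemmacompact}.\qed

\begin{remark}
If the Bowen--Margulis--Sullivan measure of a nonelementary discrete group is finite, then the other conclusions of Theorem \ref{theoremsullivan} follow from the Hopf--Tsuji--Sullivan theorem \cite[Chapter 1]{Roblin}. Thus Theorem \ref{theoremPS} holds for all such groups preserving no generalized sphere, whether or not they are geometrically finite.
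\end{remark}

\section{Gibbs states of CIFSes}
\label{sectiongibbs}

\subsection{Definitions and known results}
We list the properties of a CIFS $(u_a)_{a\in A}$ that we need; the remaining axioms in \cite[\S4.2]{DFSU2} play no role. The alphabet $A$ is countable. The maps $u_a$ are conformal injections of a bounded connected open set $V\subset\R^d$ into itself, and they send a nonempty compact set $X_0\subset V$ into itself. They contract uniformly, i.e.\ $\sup_a\sup_V|u_a'|<1$. They have bounded distortion, i.e.\ $\sup_V|u_w'|\asymp\inf_V|u_w'|$ for all finite words $w$, where $u_w=u_{w_1}\circ\cdots\circ u_{w_{|w|}}$.

We write $\sigma$ for the shift on $A^\N$, $\omega|n$ for the first $n$ letters of $\omega$, and $[w]$ for the cylinder of sequences beginning with $w$. The \emph{coding map} is $\pi(\omega)=\lim_nu_{\omega|n}(x_0)$, where $x_0\in X_0$, and the \emph{limit set} is $K=\pi(A^\N)$. The CIFS is \emph{irreducible} if $K$ lies in no proper real-analytic submanifold of $\R^d$.

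A potential $\phi$ is \emph{locally H\"older continuous} if its oscillation on cylinders of length $n\ge1$ is uniformly exponentially small in $n$. It is \emph{summable} if $\sum_a\sup_{[a]}e^\phi<\infty$. Its equilibrium state $\mu=\mu_\phi$ is then an ergodic invariant probability measure with the Gibbs property: for some $P\in\R$,
\begin{equation}
\label{gibbs}
\mu([\omega|n])\asymp\exp\Big(\sum_{j=0}^{n-1}\phi(\sigma^j\omega)-nP\Big)\qquad(\omega\in A^\N,\ n\ge1);
\end{equation}
see \cite[Corollary 2.7.5 and Theorem 2.2.9]{MU}. In particular nonempty open sets have positive measure, and
\begin{equation}
\label{product}
\mu(\{w\tau:\tau\in Z\})\asymp\mu([w])\,\mu(Z)
\end{equation}
for all words $w$ and open sets $Z\subset A^\N$. Indeed, \eqref{gibbs} gives this when $Z$ is a cylinder, and every open set is a countable disjoint union of cylinders.

\subsection{Proof of Theorem \ref{theoremgibbs}}
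There is $C>0$ such that any two points of $X_0$ are joined in $V$ by a path of length at most $C$. Hence
\[
\Diam\pi([w])\le D_w:=C\sup_V|u_w'|.
\]
Fix $p$ so that $D_{ww'}\le D_w/7$ whenever $|w'|=p$. For $\omega\ne\tau$ in $X=A^\N$, let $\dist(\omega,\tau)=D_w$, where $w$ is their longest common initial segment of length divisible by $p$. This is a separable ultrametric for which $\pi$ is $1$-Lipschitz. Put $r_k(\omega)=2D_{\omega|pk}$. Then (a) holds, and
\begin{equation}
\label{cylinder}
B(\omega,r_k(\omega))=B(\omega,3r_k(\omega))=[\omega|pk].
\end{equation}
By bounded distortion and the chain rule, $\log(1/D_{\omega|n})$ differs by a bounded amount from the $n$th Birkhoff sum of the integrand in \eqref{lyapunov}. That integral is positive and finite, so the ergodic theorem gives (b).

To check (c), take $(W,\lambda)=(A^\N,\mu)$, and let $\VV$ consist of the maps $f\circ\pi$ with
\[
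f=\frac{u_w-u_w(x)}{2D_w}\qquad(w\text{ a word},\ x\in K).
\]
If $w=\omega|pk$ and $x=\pi(\sigma^{pk}\omega)$, then $\pi(w\tau)=\pi(\omega)+r_k(\omega)f(\pi(\tau))$ for all $\tau$. So \eqref{copy} follows from \eqref{product} and \eqref{cylinder}.

The maps $f$ satisfy $|f'|\asymp1$ on $V$ and $\|f\|\le1/2$ on $K$. By the Arzel\`a--Ascoli theorem, any sequence of them has a subsequence converging locally uniformly on $V$ to some map $f_\infty$. If $d=1$, then $f_\infty$ is bi-Lipschitz. If $d\ge2$, the maps $f$ are holomorphic, antiholomorphic, or (by Liouville's theorem) M\"obius, so $f_\infty$ is of the same kind and has nonvanishing derivative. In all cases $f_\infty^{-1}(\LL)$ is empty or a proper real-analytic submanifold, for each $\LL\in\Hyp$, and so it does not contain $K$. Since $f_\infty(K)\subset O$, the open set $(f_\infty\circ\pi)^{-1}(O\setminus\LL)$ is nonempty. This gives \eqref{nonplanar}. Thus (c) follows from Lemma \ref{lemmacompact}, and Theorem \ref{theoremgeneral} applies.\qed

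\section{Equilibrium states of rational functions}
\label{sectionrational}

\subsection{Definitions and known results}
Let $T$ be a rational function of degree at least $2$, with Julia set $J$. Let $\phi$ be a H\"older continuous potential, let $P$ be its pressure for $T:J\to J$, and write $S_n\phi=\sum_{j<n}\phi\circ T^j$. The potential is \emph{hyperbolic} if $\sup_JS_n\phi<nP$ for some $n$. The potentials $\phi$ and $\frac1nS_n\phi$ have the same integral against every invariant measure, hence the same pressure and equilibrium states. So we may assume that $\sup_J\phi<P$. We will use three known results.

\begin{theorem}[\cite{DU}]
\label{theoremDU}
If $\sup_J\phi<P$, then $\phi$ has a unique equilibrium state $\mu_\phi$. It is ergodic, and it has a positive continuous density with respect to a probability measure $m_\phi$ on $J$ such that $m_\phi(T(Z))=\int_Ze^{P-\phi}\,dm_\phi$ whenever $T$ is injective on the Borel set $Z$.
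\end{theorem}

The support of $\mu_\phi$ is $J$, because every open set meeting $J$ has an iterated image containing $J$. The entropy of $\mu_\phi$ is $P-\int\phi\,d\mu_\phi>0$. In particular $\mu_\phi$ has no atoms, and we regard it as a measure on $\C=\R^2$.

Let $(X,\mu,\sigma)$ be the natural extension of $(J,\mu_\phi,T)$. Its points are the full orbits $y=(y_j)_{j\in\Z}$ in $J$, the shift $\sigma$ is ergodic, and the map $\pi(y)=y_0$ sends $\mu$ to $\mu_\phi$. The next result holds for every ergodic measure of positive entropy on $J$.

\begin{theorem}[Ruelle's inequality and Pesin theory, {\cite[\S\S11.1--11.2]{PU}}]
\label{theorempesin}
The Lyapunov exponent $\chi_0=\int\log|T'|_\sph\,d\mu_\phi$ is positive and finite. Moreover, there are a set $Y\subset X$ of positive measure and constants $\rho_0>0$ and $0<\theta<1$ with the following property. For all $y\in Y$ and $n\ge0$, there is a univalent branch of $T^{-n}$ on the spherical disc of radius $\rho_0$ around $y_0$ which sends $y_0$ to $y_{-n}$ and has spherical derivative $\lesssim\theta^n$.
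\end{theorem}

\begin{theorem}[{\cite[Corollary 1 and the paragraph after it]{EvS}}; see also \cite{BE}]
\label{theoremrigidity}
If a nonempty relatively open subset of $J$ lies in a smooth curve, then $J$ lies in a circle of the Riemann sphere.
\end{theorem}

\subsection{Proof of Theorem \ref{theoremrational}}
Discard the nullset of orbits passing through $\infty$, and give $X$ the pseudometric $|y_0-y_0'|$. Choose $a\in\C$ in the support of $\pi_*[\mu|_Y]$, and choose $R>0$ so small that the disc $V=\{z:|z-a|<2R\}$ has spherical diameter less than $\rho_0$. Replace $Y$ by $Y\cap\pi^{-1}(B(a,R))$. This set still has positive measure, and all the branches in Theorem \ref{theorempesin} are now defined on $V$.

Fix a large integer $p$. For a typical $y\in X$, let $n_k$ be the $(pk)$th positive integer $n$ with $\sigma^ny\in Y$. Let $z_k=y_{n_k}$, and let $u_k$ be the branch of $T^{-n_k}$ on $V$ which sends $z_k$ to $y_0$. The sets $u_k(V)$ shrink to $y_0$, so after dropping finitely many terms and renumbering we may assume that they lie in $\C$. Put
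\[
r_k=r_k(y)=R\,|u_k'(z_k)|/16.
\]
The ratio $r_{k+1}/r_k$ is the modulus of the derivative at $z_{k+1}$ of the branch of $T^{-(n_{k+1}-n_k)}$ sending $z_{k+1}$ to $z_k$. So it is $\lesssim\theta^p$, and (a) holds if $p$ is large enough. By the ergodic theorem, $n_k/k\to p/\mu(Y)$ and $\log(1/r_k)/n_k\to\chi_0$. This gives (b).

To check (c), take $(W,\lambda)=(V,\mu_\phi|_V)$. Let $\VV$ be the family of univalent maps $v:V\to\C$ such that $v(z)=0$ and $|v'(z)|=16/R$ at some point $z\in J\cap B(a,R)$. By Koebe's distortion theorem this family is compact, and by his one-quarter theorem $v(V)\supset B(0,3)$ for all $v\in\VV$. The open set $v^{-1}(O)$ meets $J$, while $v^{-1}(O\cap\LL)$ is empty or an analytic arc. So \eqref{nonplanar} follows from Theorem \ref{theoremrigidity}.

For $0\le j<n_k$, the set $T^j(u_k(V))$ has spherical diameter $\lesssim\theta^{n_k-j}$. Since $\phi$ is H\"older continuous, the oscillation of $(S_{n_k}\phi)\circ u_k$ on $J\cap V$ is therefore bounded independently of $y$ and $k$. Theorem \ref{theoremDU} then gives
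\[
\mu_\phi(u_k(Z))\asymp\mu_\phi(Z)\,\mu_\phi(u_k(V))\qquad(Z\subset V\text{ Borel}).
\]
The map $v=(u_k-y_0)/r_k$ belongs to $\VV$, so $u_k(V)\supset B(y_0,3r_k)$. Taking $Z=v^{-1}(S)$ with $S\subset O$, for which $u_k(Z)=y_0+r_kS$, we obtain \eqref{copy}. Thus (c) follows from Lemma \ref{lemmacompact}, and Theorem \ref{theoremgeneral} shows that $\mu_\phi=\pi_*[\mu]$ is quasi-decaying.\qed

\end{document}
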